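\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc Involutions Avoiding $1342$ or $2341$: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short derivations of the generating functions, due to B\'ona, Homberger, Pantone, and Vatter, for the involutions avoiding $1342$ and for those avoiding $2341$. The first comes from a bijection that shortens a permutation by one. The second, together with the classification of the simple $2341$-avoiding involutions, is read off a $3\times 3$ grid. Neither proof requires counting simple permutations.
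\end{abstract}

\section{Introduction}

Exact formulas for pattern-avoiding involutions are scarce, even when a single pattern of length four is forbidden. This paper shows that two of the known formulas have much simpler explanations than their original proofs suggest. We first fix our terminology.

A \emph{copy} of $\beta$ in a permutation $\pi$ is a subsequence of $\pi$ whose terms are in the same relative order as those of $\beta$, and $\pi$ \emph{avoids} $\beta$ if it has no such copy. We write $\Av(B)$ for the set of permutations avoiding all members of $B$, and $\Av^I(B)$ for the set of involutions among them. Generating functions count by length, and omit the empty permutation unless we say otherwise. The \emph{growth rate} of a set with $a_n$ members of length $n$ is $\lim\sqrt[n]{a_n}$. An \emph{interval} of $\pi$ is a set of entries with consecutive indices and consecutive values. A permutation of length $n\ge2$ is \emph{simple} if it has no interval of size strictly between $1$ and $n$.

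Simion and Schmidt~\cite{SS} treated the patterns of length three. In particular, they proved that $\binom{n}{\lfloor n/2\rfloor}$ involutions of length $n$ avoid $123$, and this is the only enumeration that we quote. Jaggard~\cite{J} finished showing that the patterns of length four give eight different counting sequences. B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV} found two of these, by enumerating $\Av^I(1342)$ and $\Av^I(2341)$. More recently, Bean, Guttmann, and Pantone~\cite{BGP} enumerated $\Av^I(2431)$ and $\Av^I(3421)$ using an automated search.

The only proof we know of the two enumerations in~\cite{BHPV} is the original one, which also appears in~\cite{H}. It iterates a staircase construction to find three bivariate generating functions for the simple $123$-avoiding involutions, and then inflates these involutions. For $1342$ it also needs a basis found by computer search~\cite{ARS} and an enumeration of Kremer~\cite{K}. For $2341$ it needs a long case analysis to show that $5274163$ is the only additional simple involution. We reprove both enumerations and this classification with none of these ingredients.

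Our arguments have three sources. Bean, Nadeau, and Ulfarsson~\cite{BNU} described a symmetry of $\Av(1342,1423)$ by weighted independent sets, and Proposition~\ref{prop-positive} is essentially their description in other language. The map of Proposition~\ref{prop-shrink} replaces the outer corners of a staircase by its inner corners, as in Viennot's shadow construction~\cite{V}. What we add is that this map commutes with inversion and has an image that can be counted at sight. Finally, Atkinson, Sagan, and Vatter~\cite{ASV} enumerated $\Av(2341,4123)$ through its sum indecomposable members, and we follow that plan. They proved that $5274163$ is the only simple permutation in this class containing both $123$ and $3412$. Since simple involutions of length at least four contain $3412$ (see~\cite{MP}), their result gives another route to Corollary~\ref{cor-simple}. We do not use it. We work instead with the grid through the four extreme entries, which they use for permutations avoiding $3412$, and find that for involutions it reveals the entire structure.

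Section~\ref{sec-sums} recalls how sums and skew sums behave under inversion. Sections~\ref{sec-1342} and~\ref{sec-2341}, which are independent of each other, treat $1342$ and $2341$.

\section{Sums, Skew Sums, and Inversion}
\label{sec-sums}

We regard the entries of $\pi$ as the points $(i,\pi(i))$, and compare them using compass directions. Thus a \emph{right-to-left maximum} is an entry with no entry to its northeast. Inversion reflects the picture in the line $y=x$. An involution that avoids $\beta$ therefore also avoids $\beta^{-1}$, and we note that $1342^{-1}=1423$ and $2341^{-1}=4123$.

The \emph{sum} $\sigma\oplus\tau$ places $\tau$ northeast of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it southeast of $\sigma$. A nonempty permutation is \emph{sum} (resp., \emph{skew}) \emph{indecomposable} if it is not a sum (resp., skew sum) of two nonempty permutations. Every permutation is uniquely a sum of sum indecomposable permutations, its \emph{sum components}, and it is an involution exactly when all of these are.

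The \emph{skew components} are defined in the same way, but inversion reverses their order:
\[
(\alpha_1\ominus\cdots\ominus\alpha_m)^{-1}=\alpha_m^{-1}\ominus\cdots\ominus\alpha_1^{-1}.
\]
So an involution is specified by its first $\lfloor m/2\rfloor$ skew components, which are arbitrary, together with a central one, itself an involution, if $m$ is odd. This observation was used by Brignall, Huczynska, and Vatter~\cite{BHV}. Suppose that $S$ is a set of skew indecomposable permutations closed under inversion, that $u(x)$ counts $S$, and that $w(x)$ counts the involutions in $S$. Then the skew sums of members of $S$ and the involutions among them, including the empty permutation, are counted by
\begin{equation}
\label{eq-skew}
\frac{1}{1-u(x)}\qquad\text{and}\qquad\frac{1+w(x)}{1-u(x^2)},
\end{equation}
respectively. The same holds if some entries carry marks, provided that inversion reflects the marks along with the entries.

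\section{Involutions Avoiding $1342$}
\label{sec-1342}

Set $\C=\Av(1342,1423)$. This class is closed under inversion, and its involutions form $\Av^I(1342)$. Both forbidden patterns are skew indecomposable, so a permutation lies in $\C$ if and only if its skew components do.

Suppose that the entries of a (possibly empty) decreasing subsequence of a permutation have been marked. We call the skew components of the subsequence of unmarked entries \emph{blocks}. If every block is an interval of the whole permutation and avoids $1342$ and $1423$, then we have a \emph{marked permutation}. The \emph{height} of a block is the number of marked entries above it minus the number of marked entries to its left. A marked permutation is \emph{positive} (resp., \emph{nonnegative}) if all of its heights are.

Because a block is an interval, its height is also the number of marked entries to its northeast minus the number to its southwest. In particular, inversion preserves heights. The marked entries decrease, so at most one of these two numbers is nonzero. Hence a block has positive height exactly when a marked entry lies to its northeast, while a block of height zero has nothing to its northeast or southwest and so is a skew component of the whole permutation.

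\begin{proposition}
\label{prop-positive}
The positive marked permutations are precisely the members of $\C$ with their right-to-left maxima marked.
\end{proposition}
\begin{proof}
Mark the right-to-left maxima of $\pi\in\C$, and suppose that a marked entry $m$ lies horizontally between two entries of a block. The block is skew indecomposable, so it has entries $a$ to the left of $m$ and $b$ to the right of $m$ with $a$ below $b$. As $b$ is unmarked, there is an entry $c$ to its northeast, and $c$ lies below the right-to-left maximum $m$. Then $ambc$ is a copy of $1423$, a contradiction. By inversion, no marked entry lies vertically between two entries of a block either. Thus the blocks are intervals. They avoid both patterns because $\pi$ does, and each has a right-to-left maximum to its northeast.

Conversely, take a positive marked permutation. Every unmarked entry has a marked entry to its northeast. Since the marked entries decrease, it follows that they are exactly the right-to-left maxima. If $ambc$ were a copy of $1423$, then $a$ and $b$ would be unmarked and increasing, and so would share a block. Being an interval, this block would contain $m$, which is horizontally between $a$ and $b$, and then $c$, which is vertically between $b$ and $m$. But blocks avoid $1423$. By inversion, there is no copy of $1342$ either.
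\end{proof}

\begin{proposition}
\label{prop-shrink}
For every $n\ge0$, there is a bijection commuting with inversion from the positive marked permutations of length $n+1$ to the nonnegative marked permutations of length $n$.
\end{proposition}
\begin{proof}
A marked permutation is determined by its length and its unmarked points, because the marked entries must fill the unused indices with the unused values in decreasing order. Our map keeps the unmarked points and changes the length from $n+1$ to $n$. This is possible because the last entry and the highest entry of a positive marked permutation are right-to-left maxima, and so are marked. The blocks do not change. Each has as many marked entries to its left as before and one fewer above it, so every height drops by one. Changing the length from $n$ to $n+1$ raises every height by one and gives the inverse map. Both maps treat indices and values alike, so they commute with inversion.
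\end{proof}

For example, with marked entries underlined, $563\underline{7}12\underline{4}$ is sent to $563\underline{4}12$. The heights of the blocks $56$, $3$, and $12$ drop from $1,2,1$ to $0,1,0$.

\begin{proposition}
\label{prop-nonnegative}
The nonnegative marked permutations are precisely the skew sums in which each summand is a skew indecomposable member of $\C$, either with no entries marked or with exactly its right-to-left maxima marked.
\end{proposition}
\begin{proof}
The blocks of a skew sum are the blocks of its summands, with the same heights, so it suffices to consider skew indecomposable permutations. If such a permutation has a block of height zero, then this block is the whole permutation, which is thus a member of $\C$ with no marks. Otherwise it is positive, and Proposition~\ref{prop-positive} applies. Conversely, both kinds of summand are nonnegative.
\end{proof}

Thus a member of $\C$ of length $n+1$ amounts to a member of $\C$ of length $n$ with each skew component given one of two colors, and this correspondence respects inversion. The enumeration follows at once.

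\begin{theorem}[B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV}]
\label{thm-1342}
The generating function of $\Av^I(1342)$ is
\[
\frac{x\left(1-2x+x^2+\sqrt{1-6x^2+x^4}\right)}{2(1-3x+x^2)},
\]
and its growth rate is $(3+\sqrt5)/2\approx2.62$.
\end{theorem}
\begin{proof}
Let $f$ and $g$ count $\C$ and $\Av^I(1342)$, let $h$ and $k$ count their respective skew indecomposable members, and put $H=h(x^2)$. Apply~\eqref{eq-skew} first to $\C$ and then to the nonnegative marked permutations. By the three propositions,
\begin{align}
1+f&=\frac1{1-h}, & \frac fx&=\frac1{1-2h},\label{eq-f}\\
1+g&=\frac{1+k}{1-H}, & \frac gx&=\frac{1+2k}{1-2H}.\label{eq-g}
\end{align}
Eliminating $f$ from~\eqref{eq-f} gives $h(1-2h)=x(1-h)$. Hence
\[
\frac{1-H}{1-2H}=\frac{H}{x^2}\qquad\text{and}\qquad H=\frac{1+x^2-r}{4},\qquad\text{where } r=\sqrt{1-6x^2+x^4}.
\]
Eliminating $k$ from~\eqref{eq-g} gives
\[
\frac gx=1+2g\,\frac{1-H}{1-2H}=1+\frac{2gH}{x^2},
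\qquad\text{so}\qquad
g=\frac{x^2}{x-2H}=\frac{2x^2}{r-(1-x)^2}.
\]
Since $r^2-(1-x)^4=4x(1-3x+x^2)$, this is the stated function. Its only singularity in the disc $|x|<\sqrt2-1$ is a simple pole at $(3-\sqrt5)/2$, which gives the growth rate.
\end{proof}

\section{Involutions Avoiding $2341$}
\label{sec-2341}

The pattern $2341$ is sum indecomposable, so here we need only describe the sum indecomposable involutions that avoid it. A \emph{decreasing inflation} of $\sigma$ is obtained by replacing each entry of $\sigma$ with a nonempty decreasing interval.

\begin{theorem}
\label{thm-structure}
A sum indecomposable involution avoids $2341$ if and only if it avoids $123$ or is a decreasing inflation of $5274163$.
\end{theorem}
\begin{proof}
Avoiding $123$ implies avoiding $2341$. In a decreasing inflation of $5274163$, every copy of $123$ uses the intervals replacing $2$, $4$, and $6$. Any later entry lies in the interval replacing $6$ or $3$, which is too high to complete a copy of $2341$. This proves one direction.

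Now let $\pi$ be a sum indecomposable involution of length $n$ that contains $123$ and avoids $2341$, and hence also $4123$. Put $p=\pi(1)$ and $q=\pi(n)$. The leftmost, lowest, highest, and rightmost entries of $\pi$ are then $(1,p)$, $(p,1)$, $(q,n)$, and $(n,q)$.

We first show that $q<p$. Suppose instead that $p<q$, and let $(i,j)$ be the highest of the first $p$ entries. Indecomposability gives $j>p$, whence $1<i<p$. Also $j<n$, because the value $n$ has index $q>p$. By indecomposability again, there is an entry $(k,\ell)$ with $k\le j<\ell$. Here $k>p$ by the choice of $j$, and $k\ne j$ because $\pi(j)=i$. So the indices $1<i<k<j$ carry the values $p,j,\ell,i$, which form a copy of $2341$. This is a contradiction.

We may therefore split both the indices and the values into the ranges
\[
X=[1,q),\qquad Y=[q,p],\qquad Z=(p,n].
\]
This divides the entries among nine cells, as in Figure~\ref{fig-grid}. We write $XY$ for the cell of entries with index in $X$ and value in $Y$, and so on. The key claim is that
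\begin{equation}
\text{every copy $abc$ of $123$ in $\pi$ has $a\in XX$, $b\in YY$, and $c\in ZZ$.}
\tag{$*$}
\end{equation}
Indeed, $c$ lies above $(1,p)$, as otherwise $(1,p)$ followed by $abc$ would be a copy of $4123$. Likewise $a$ lies below $(n,q)$, as otherwise $abc$ followed by $(n,q)$ would be a copy of $2341$. The reflection of $abc$ is also a copy of $123$ in $\pi$, so the same bounds hold for indices. Thus every copy of $123$ begins in $XX$ and ends in $ZZ$. If the index of $b$ were in $X$, then $a$, $b$, $(q,n)$ would be a copy ending outside $ZZ$. If it were in $Z$, then $(p,1)$, $b$, $c$ would be a copy beginning outside $XX$. So the index of $b$ is in $Y$, and by reflection so is its value. This proves~$(*)$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!30] (0,5) rectangle (2,7);
\fill[gray!30] (5,0) rectangle (7,2);
\foreach \t in {0,2,5,7}{
  \draw[gray] (\t,0)--(\t,7);
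  \draw[gray] (0,\t)--(7,\t);
}
\foreach \x/\y in {1/5,2/2,3/7,4/4,5/1,6/6,7/3}{
  \draw[very thick] (\x-.85,\y-.15)--(\x-.15,\y-.85);
}
\foreach \x/\y in {.15/4.85,2.15/6.85,4.85/.15,6.85/2.15}{
  \fill (\x,\y) circle (.13);
}
\node[left] at (0,4.85) {\footnotesize $(1,p)$};
\node[above] at (2.15,7) {\footnotesize $(q,n)$};
\node[below] at (4.85,0) {\footnotesize $(p,1)$};
\node[right] at (7,2.15) {\footnotesize $(n,q)$};
\foreach \t/\name in {1/X,3.5/Y,6/Z}{
  \node at (\t,-1.3) {$\name$};
  \node at (-2.3,\t) {$\name$};
}
\end{tikzpicture}
\caption{The grid in the proof of Theorem~\ref{thm-structure}. The shaded cells turn out to be empty, and each segment is a decreasing interval.}
\label{fig-grid}
\end{figure}

The rest follows from $(*)$. The three diagonal cells are nonempty because $\pi$ contains $123$. Hence $q>1$ and $p<n$, and the cells $XY$, $YX$, $YZ$, and $ZY$ each contain one of the four extreme entries. An entry of $XZ$ would be the middle of a copy of $123$ running from $(1,p)$ to $(q,n)$, so $XZ$ is empty, as is its reflection $ZX$. Each of the seven nonempty cells lies southwest of $ZZ$ or northeast of $XX$. An increasing pair within one cell would therefore extend to a copy of $123$ violating~$(*)$, so every cell is decreasing.

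An entry $e\in XY$ lies southwest of $ZZ$ and belongs to no copy of $123$. So $e$ lies to the left of every entry of $XX$ and above every entry of $YY$. Similarly, an entry of $YZ$ lies northeast of $XX$, so it lies to the left of every entry of $YY$ and above every entry of $ZZ$. Together with their reflections, these statements show that the cells occur in the orders
\begin{align*}
XY,\ XX,\ YZ,\ YY,\ YX,\ ZZ,\ ZY&\qquad\text{from left to right,}\\
YX,\ XX,\ ZY,\ YY,\ XY,\ ZZ,\ YZ&\qquad\text{from bottom to top.}
\end{align*}
Thus $\pi$ is a decreasing inflation of $5274163$.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.1]{BHPV}}]
\label{cor-simple}
A simple involution avoids $2341$ if and only if it avoids $123$ or equals $5274163$.
\end{corollary}
\begin{proof}
Simple permutations of length at least three are sum indecomposable, and the only simple decreasing inflation of $5274163$ is $5274163$ itself.
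\end{proof}

\begin{theorem}[B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV}]
\label{thm-2341}
The generating function of $\Av^I(2341)$ is $t/(1-t)$, where
\[
t=\frac{1-4x^2-\sqrt{1-4x^2}}{4x^2-2x}-\left(\frac{x}{1-x}\right)^2+\left(\frac{x}{1-x}\right)^3\left(\frac{x^2}{1-x^2}\right)^2.
\]
Its growth rate is $1/\rho\approx2.54$, where $\rho$ is the solution of $t(\rho)=1$ in $(0,1/2)$.
\end{theorem}
\begin{proof}
For the formula, we must show that $t$ counts the involutions of Theorem~\ref{thm-structure}. Its first term is $\sum_{n\ge1}\binom{n}{\lfloor n/2\rfloor}x^n$, which counts $\Av^I(123)$. The second term removes the sum decomposable members of that set, which are the sums of two nonempty decreasing permutations. The decreasing inflations of $5274163$ all contain $123$, and they are sum indecomposable because their first entry exceeds their last. Each is specified uniquely by its seven interval lengths. As $5274163$ has the cycles $(1\,5)$ and $(3\,7)$ and three fixed points, the inflation is an involution exactly when the first and fifth lengths agree and the third and seventh agree. This gives the last term.

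The series $t=x+x^2+\cdots$ has nonnegative coefficients and tends to infinity at its radius of convergence $1/2$. So $1-t$ has exactly one zero $\rho$ in $(0,1/2)$. This zero is simple, and by the triangle inequality there is no other with $|x|\le\rho$. The growth rate is therefore $1/\rho$, where numerically $\rho\approx0.3937$.
\end{proof}

To recover the form printed in~\cite{BHPV}, set $E=(1-x)^5(1+x)^2$ and
\[
N=1+x-11x^2+11x^3+13x^4-25x^5+3x^6+13x^7-8x^8.
\]
Then
\[
1-t=\frac{N}{2xE}-\frac{\sqrt{1-4x^2}}{2x(1-2x)},
\qquad\text{and so}\qquad
\frac{t}{1-t}=\frac{E^2\sqrt{1-4x^2}-P}{2Q},
\]
where $4xQ=(1-2x)N^2-(1+2x)E^2$ and $P=2Q-(1-2x)EN$. Expanded, these are the two polynomials of~\cite{BHPV}:
\begin{align*}
P={}&1-8x+17x^2+24x^3-151x^4+162x^5+221x^6-624x^7+231x^8\\
&+684x^9-801x^{10}-60x^{11}+627x^{12}-334x^{13}-101x^{14}+158x^{15}-48x^{16},\\
Q={}&1-6x+4x^2+50x^3-141x^4+55x^5+326x^6-514x^7-26x^8\\
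&+725x^9-561x^{10}-223x^{11}+540x^{12}-206x^{13}-113x^{14}+120x^{15}-32x^{16}.
\end{align*}

\section{Concluding Remarks}

\begin{table}
\[
\begin{array}{cccccccccccc}
\hline
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
1342&1&2&4&10&24&62&156&406&1040&2714&7012\\
2341&1&2&4&10&25&66&170&441&1124&2870&7273\\\hline
\end{array}
\]
\caption{The first coefficients of the series in Theorems~\ref{thm-1342} and~\ref{thm-2341}.}
\label{table-terms}
\end{table}

The values in Table~\ref{table-terms} agree with Jaggard's counts, as reproduced in~\cite{BHPV}. Two inputs to the original proof also fall out of Section~\ref{sec-1342}. Equation~\eqref{eq-f} gives $f=(1-x-\sqrt{1-6x+x^2})/2$, which is Kremer's enumeration of $\C$ by the Schr\"oder numbers. Moreover, in a simple member of $\C$ every block of Proposition~\ref{prop-positive} is a single entry. Such a permutation is a union of two decreasing sequences and so avoids $123$, which is the fact that~\cite{BHPV} draws from the computer search of~\cite{ARS}.

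We have not considered the bounds for $\Av^I(1324)$ in~\cite{BHPV}, which are independent of the two enumerations. It would be interesting to know whether the generating functions of $\Av^I(2431)$ and $\Av^I(3421)$ found in~\cite{BGP} have derivations as short as those given here.

\end{document}
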